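\documentclass[10pt,a4paper]{amsart}
\usepackage{amsfonts,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Map}{{\rm Map}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\SU}{{\rm SU}}

\title[Non-linear actions of reflection groups]{Non-linear actions of modular reflection groups with polynomial invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k$ be a field of characteristic $p>0$ and $G$ a finite group. We study faithful, possibly non-linear, actions of $G$ on polynomial rings over $k$ whose invariants are again polynomial. We give a criterion for a linear action to acquire polynomial invariants after variables are adjoined: a certain ring built from reflections has to be a free module. The criterion is always sufficient. It is also necessary for representations defined over $\F_p$ and for groups without transvections. For odd $p$ we prove that $\Sp_{2m}(q)$ has a faithful action with polynomial invariants in its defining characteristic if and only if $m\le2$. For $\Sp_4(q)$ no linear action will do, and the least possible number of variables is five. Unitary and orthogonal groups of large rank have no such action in any number of variables. Thus the converse of Serre's theorem remains false when arbitrary non-linear actions are allowed.
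\end{abstract}

\maketitle
\setcounter{section}{-1}
\section{Introduction}

Let $k$ be a field of characteristic $p>0$, let $G\le\GL(V)$ be a finite linear group and put $S:=k[V]$. A \emph{reflection} is an element whose fixed space is a hyperplane, and a \emph{transvection} is a unipotent reflection. If $S^G$ is a polynomial ring, then $G$ is generated by reflections \cite{Se1}. The converse holds if $p\nmid|G|$, by the Chevalley--Shephard--Todd theorem, but it fails for most finite classical groups. Kemper and Malle \cite{KM} determined the irreducible groups with polynomial invariants, and their criterion in terms of point stabilizers has recently been extended to all linear groups by Chen \cite{Ch}.

Non-linear actions offer more room. Fleischmann and Woodcock showed that every $p$-group acts faithfully on a polynomial ring with polynomial invariants \cite{FW1}. In \cite{FW2} they extended this to abelian and $p$-elementary groups and asked about arbitrary finite groups. Some restriction is needed. An $\ell$-group with $\ell\ne p$ has a fixed point on affine space, so it must be a reflection group; this excludes $Q_8$ for odd $p$. The natural hope is that non-linear actions repair the converse of Serre's theorem. There is evidence for this in the work of Shepherd-Barron \cite{SB}, who used deformations of surface singularities to obtain polynomial invariants for the Weyl groups of types $A$, $D$ and $E$, even over $\mathbb Z$.

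We give a criterion for when a linear action can be repaired by adjoining variables, and we show that some reflection groups cannot be repaired by any action at all. If a group $I$ acts on a ring $B$, write $\Or(I,B)\subseteq\Map(I,B)$ for the $B$-span of the \emph{orbit maps} $\hat b:s\mapsto s(b)$, $b\in B$. For a hyperplane $H\subset V$ let $\ell_H$ be a linear form defining it.

\begin{df}\label{system}
A {\bf reflection system} in $G$ assigns to every hyperplane $H$ a subgroup $I_H\le G$ fixing $H$ pointwise, such that $I_{gH}=gI_Hg^{-1}$ for all $g\in G$. Let $W\unlhd G$ be generated by the $I_H$. The {\bf structure ring} $\Z$ consists of all maps $\phi:W\to S$ such that, for all $H$ and all $w\in W$, the map $s\mapsto\phi(sw)$ on $I_H$ lies in the localization $\Or(I_H,S)_{(\ell_H)}$.
\end{df}

If $I_H=\{1,s\}$, the condition reads $\phi(sw)\equiv\phi(w)\bmod\ell_H$. For Weyl groups these are the congruences which describe the equivariant cohomology of the flag variety \cite{KK,GKM}.

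\begin{thm}\label{A}
For a finite group $G\le\GL(V)$ consider the following statements:
\begin{enumerate}
\item $G$ has a reflection system for which $[G:W]$ is a power of $p$ and $\Z$ is a free $S$-module.
\item The action on $S$ extends to a polynomial ring $A=S[t_1,\dots,t_r]$ such that $A^G$ is a polynomial ring.
\item The action on $S$ extends to a polynomial ring $A=S[t_1,\dots,t_r]$ such that $A^G$ is regular.
\end{enumerate}
Then $(1)\Rightarrow(2)\Rightarrow(3)$. If $G\le\GL_n(\F_p)$, or if $G$ contains no transvections, all three are equivalent.
\end{thm}
\begin{proof} See Propositions \ref{suff} and \ref{nec}. \end{proof}

There are only finitely many reflection systems in $G$, so (1) is a finite test. For a $p$-group it is passed by the system with all $I_H=1$. The next result concerns all actions of the abstract group, with no assumption of a grading, a fixed point or a linear subalgebra.

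\begin{thm}\label{B}
Let $p$ be odd and $q$ a power of $p$.
\begin{enumerate}
\item If $\F_q\subseteq k$, then $\Sp_4(q)$ acts faithfully on a polynomial ring in five variables with polynomial invariants. This is impossible with fewer variables, and impossible for linear actions.
\item Let $G=\Sp_n(q)$ or $\SU_n(q)$ with $n\ge6$, or let $\Omega^\epsilon_n(q)\le G\le{\rm O}^\epsilon_n(q)$ with $n\ge8$. Then $G$ has no faithful action on a polynomial ring over $k$ with regular ring of invariants.
\end{enumerate}
In particular, if $\F_q\subseteq k$, then $\Sp_{2m}(q)$ has a faithful action with polynomial invariants if and only if $m\le2$.
\end{thm}
\begin{proof} See Theorem \ref{sp4}, Corollary \ref{five} and Propositions \ref{spsu} and \ref{orth}. The case $m=1$ is Dickson's theorem on $\SL_2(q)$. \end{proof}

\begin{cor}\label{C}
Let $p$ be odd. A non-abelian finite simple group which acts faithfully on a polynomial ring over $k$ with regular invariants is isomorphic to $\SL_n(q)$, $\SU_3(q)$ or $\SU_5(q)$ for a power $q$ of $p$.
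\end{cor}
\begin{proof}
By Proposition \ref{linpart} the group is an irreducible linear group generated by transvections. Apply Theorem \ref{class}(1), discard the groups containing $-1$, and use Theorem \ref{B}(2).
\end{proof}

These results stop short of a classification of all finite groups having polynomial invariants. We do not treat the remaining unitary and orthogonal groups, the classical groups of large rank in characteristic two, or extensions of the groups in Theorem \ref{B}(2) by normal $p$-subgroups.

Section 1 collects facts on inertia groups and orbit maps. Section 2 proves Theorem \ref{A}. The algebra used there is modelled on the dehomogenized symmetric algebra $D_{reg}$ of \cite{FW1,FW2}, with $\Z$ in place of the regular module, and the freeness argument is in the spirit of Demazure \cite{De}. Section 3 constructs the action of $\Sp_4(q)$. In Section 4 a comparison of degrees shows that a non-linear action with regular invariants has a linear reflection representation built into it. Section 5 uses this to prove the non-existence statements.

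{\bf Notation}: Groups act on the left. For a prime $\p$ of a ring $A$ with $G$-action, $I(\p)$ is the inertia group, consisting of the elements that stabilize $\p$ and act trivially on $A/\p$. We write $I(f):=I(fA)$ for a prime element $f$, and $a\cdot x:=\sum a_ix_i$.

\section{Inertia groups and orbit maps}

Let $G$ act faithfully on a polynomial ring $A$. Then $A^G$ is regular if and only if $A$ is flat over $A^G$. In particular regularity is preserved by extending $k$. We need the following standard facts.

\begin{lemma}\label{inertia}
Let $k$ be algebraically closed and $A^G$ regular. Let $\p$ be a prime of $A$, and put $I:=I(\p)$ and $B:=A_\p$.
\begin{enumerate}
\item $B^I$ is regular and $B$ is faithfully flat over $B^I$.
\item $I$ is generated by the groups $I(f)$ with $f\in\p$.
\item The groups $I(f)$, $f\in A$ prime, generate a normal subgroup of $p$-power index in $G$.
\item The kernel of $I$ on $\p B/\p^2B$ is a $p$-group. In particular each $I(f)$ is solvable.
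\end{enumerate}
\end{lemma}
\begin{proof}
(1) holds because $A^I$ is \'etale over $A^G$ at $\p\cap A^I$, and (2) follows from (1) by purity of the branch locus, as in \cite{Se1}. For $\ell\ne p$ a Sylow $\ell$-subgroup fixes a point of affine space \cite[Theorem 1.2]{Se2}, so (2) gives (3). An element of the kernel in (4) is unipotent on every $B/\p^jB$.
\end{proof}

\begin{lemma}\label{orbit}
Let $G$ act faithfully on a finitely generated $k$-domain $B$.
\begin{enumerate}
\item If $\hat b_1,\dots,\hat b_r$ is a $B$-basis of $\Or(G,B)$, then $b_1,\dots,b_r$ is a $B^G$-basis of $B$.
\item If $B$ is flat over $B^G$, then $\Or(G,B)$ is a projective $B$-module.
\item For a prime $\p$, the module $\Or(G,B)_\p$ consists of all $\phi:G\to B_\p$ such that, for each $g\in G$, the map $s\mapsto\phi(sg)$ lies in $\Or(I(\p),B)_\p$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1): For $b\in B$ there are unique $a_j\in B$ with $g(b)=\sum a_jg(b_j)$ for all $g$. Applying elements of $G$ to these equations shows that the $a_j$ are invariant.

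(2): The surjection $B\otimes_{B^G}B\to\Or(G,B)$ is generically an isomorphism, and its source is projective, hence torsion free.

(3): The maximal ideals of the finite $B_\p$-algebra $\Or(G,B)_\p$ are the sets $\{\phi:\phi(g)\in\p B_\p\}$. Two elements $g,g'$ give the same ideal exactly when $g'\in I(\p)g$. So the kernels of the restrictions to the cosets $I(\p)g$ are pairwise comaximal, and the Chinese remainder theorem applies.
\end{proof}

\begin{lemma}\label{generate}
Let $G\le\GL(V)$ be contained in $\GL_n(\F_p)$ or contain no transvections. Suppose that the action extends to $A=S[t_1,\dots,t_r]$, and let $I=I(\ell A)$ for a non-zero linear form $\ell\in S$. Then $S$ spans $A$ over $A^I$.
\end{lemma}
\begin{proof}
The transvections in $I$, together with $1$, form an elementary abelian normal subgroup $E$, and $I/E$ is cyclic of order prime to $p$. By hypothesis, after scaling $\ell$, there are a basis $\tau_1,\dots,\tau_e$ of $E$ and linear forms $y_j$ with $\tau_i(y_j)=y_j+\delta_{ij}\ell$.

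The operator $\partial:=(\tau_1-1)/\ell$ preserves $A$, is $A^{\tau_1}$-linear and satisfies $\partial^p=0$. The products $y^{(j)}:=y_1(y_1-\ell)\cdots(y_1-(j-1)\ell)$ satisfy $\partial y^{(j)}=jy^{(j-1)}$. If $\partial^{j+1}a=0$ with $j<p$, then $a-\partial^j(a)y^{(j)}/j!$ is killed by $\partial^j$. Hence $A=A^{\tau_1}[y_1]$. Repeating the argument inside $A^{\tau_1}$, and so on, gives $A=A^E[y_1,\dots,y_e]$.

Finally $A^E$ is spanned by eigenvectors of $I/E$. One that is not invariant is divisible by $\ell$, and the quotient is again an eigenvector. So $A^E=A^I[\ell]$.
\end{proof}

\section{A criterion for polynomial invariants}

Fix a reflection system. Let $\Z_G\subseteq\Map(G,S)$ be defined by the conditions of Definition \ref{system} with $w$ running through $G$. It is the direct sum of $[G:W]$ right translates of $\Z$, one for each coset of $W$.

The ring $\Z$ is a graded $S$-subalgebra of $\Map(W,S)$ containing $\hat b$ for all $b\in S$. Its elements are constant modulo $\ell_H$ on each coset $I_Hw$, so $\Z_0=k$. Every map satisfies the conditions at $H$ after multiplication by a power of $\ell_H$. Therefore $\Z_{(\ell_H)}$ is defined by the conditions at $H$ alone, and $\Z$ is reflexive. Put
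$$(g\cdot\phi)(w):=g\big(\phi(g^{-1}w)\big),\qquad \phi^*(w):=w\big(\phi(w^{-1})\big).$$
The first formula defines a semilinear action, which commutes with right translations.

\begin{lemma}\label{hopf}
\begin{enumerate}
\item $\Z_G$ is stable under $G$, and $\Z$ is stable under $W$ and under the involution $*$.
\item Suppose that $\Z$ has an $S$-basis $(z_j)$. For $z\in\Z$ define $c_j:W\to S$ by $w\cdot z=\sum_jc_j(w)z_j$. Then $c_j\in\Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1): Suppose that $\phi(s'g^{-1}w)=\sum a_is'(b_i)$ for $s'\in I_{g^{-1}H}$. Then $(g\cdot\phi)(sw)=\sum g(a_i)\,s(gb_i)$ for $s\in I_H$. Similarly, if $\phi(s'w^{-1})=\sum a_is'(b_i)$ for $s'\in I_{w^{-1}H}$, then $\phi^*(sw)=\sum w(b_i)\,s(wa_i)$. Here we use $\Or(I_H,S)_{(\ell_H)}=\Or(I_H,S_{(\ell_H)})$, which holds because denominators can be chosen invariant.

(2): Fix $H$ and $w$. The module $\Z_{(\ell_H)}$ is spanned by maps that are supported on one coset $I_Hw'$ and are given there by $sw'\mapsto s(b)$. These maps are fixed by $I_H$. Write $w\cdot z=\sum a_i\phi_i$ with such maps $\phi_i=\sum_j\phi_{ij}z_j$, where $a_i,\phi_{ij}\in S_{(\ell_H)}$. Then $c_j(sw)=\sum_i\phi_{ij}s(a_i)$ for all $s\in I_H$, as required.
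\end{proof}

\begin{prp}\label{suff}
In Theorem \ref{A}, (1) implies (2).
\end{prp}
\begin{proof}
Choose a homogeneous basis $z_0=1,z_1,z_2,\dots$ of $\Z$ with $z_j(1)=0$ for $j>0$. These $z_j$ have positive degree. Let $e_C\in\Z_G$ be the characteristic function of a coset $C$ of $W$, and define
$$D:={\rm Sym}_S(\Z_G)/(e_C-1:\ C\in G/W).$$
This is a polynomial ring over $S$ in variables of positive degree, and $G$ acts on it by graded automorphisms. Let $\iota:\Z_G\to D$ be the natural equivariant map.

We claim that $\Or(W,D)=D\otimes_S\Z$ inside $\Map(W,D)$. For $z\in\Z$, in the notation of Lemma \ref{hopf},
$$\widehat{\iota(z)}=\sum_j\iota(z_j)\,c_j\in D\otimes_S\Z .$$
The same holds for the right translates of $z$. As $D\otimes_S\Z$ is a ring which contains the orbit maps of a set of generators of $D$, it contains $\Or(W,D)$. Moreover $c_0(w)=(w\cdot z)(1)=z^*(w)$, so
$$\widehat{\iota(z)}\equiv z^*\pmod{D_+\otimes_S\Z}.$$
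By the graded Nakayama lemma the orbit maps of the elements $\iota(z_j^*)$ form a basis of $D\otimes_S\Z$. This proves the claim, and Lemma \ref{orbit}(1) shows that $D$ is free over $D^W$. Hence the connected graded ring $D^W$ is polynomial.

The $p$-group $P:=G/W$ acts unipotently on the indecomposables of $D^W$ in each degree. So $D^W=k[f_1,\dots,f_N]$ with $g(f_i)-f_i\in k[f_1,\dots,f_{i-1}]$ for all $g\in P$. By \cite[Theorems 1.1--1.3]{FW1} there is a polynomial ring $U$ with $P$-action which contains an element $u$ of trace one and for which $U^P$ is polynomial. In $D^W\otimes U$ the invariant $f_i':=\sum_{g\in P}g(uf_i)$ lies in $f_i+U[f_1,\dots,f_{i-1}]$. Thus $A:=D\otimes U$ has the polynomial ring of invariants $A^G=U^P[f_1',\dots,f_N']$.
\end{proof}

\begin{prp}\label{nec}
If $G\le\GL_n(\F_p)$, or if $G$ contains no transvections, then in Theorem \ref{A}, (3) implies (1).
\end{prp}
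\begin{proof}
Put $I_H:=I(\ell_HA)$; this is a reflection system. If a prime of height one has an inertia element $s\ne1$, it contains the non-zero space $(s-1)V^*$, so it is one of the $\ell_HA$. This remains true over the algebraic closure of $k$. By Lemma \ref{inertia}(3), $[G:W]$ is a power of $p$.

Lemma \ref{generate} gives $\Or(I_H,A)=A\cdot\Or(I_H,S)$. By Lemma \ref{orbit}(3), the submodules $\Or(G,A)$ and $A\otimes_S\Z_G$ of $\Map(G,A)$ therefore agree at all primes of height one. The first is projective by Lemma \ref{orbit}(2) and the second is reflexive, so they are equal. By faithful flatness $\Z$ is projective over $S$, and being graded it is free.
\end{proof}

\section{The symplectic group in dimension four}

For $\Sp_4(q)$ one new variable suffices. In this section $q$ may be even.

\begin{thm}\label{sp4}
Let $\F_q\subseteq k$ and let $V$ be the natural module of $G=\Sp_4(q)$. The action on $S$ extends to a graded action on $S[t]$, with $\deg t=d:=q^3-q^2-q-1$, such that $S[t]^G$ is a polynomial ring on generators of degrees
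$$q+1,\quad q^2+1,\quad q^3-q,\quad q^3-q^2,\quad qd .$$
\end{thm}
\begin{proof}
We start from the relation of Carlisle and Kropholler \cite[\S8.3]{Be}. Let $F$ raise coordinates to the $q$-th power, and put $\xi_i(v):=\langle v,F^iv\rangle$, an invariant of degree $q^i+1$. The Dickson invariants satisfy $F^4v-c_3F^3v+c_2F^2v-c_1Fv+c_0v=0$. Pairing with $Fv$ gives
$$\xi_3^q-c_3\xi_2^q+c_2\xi_1^q-c_0\xi_1=0 .$$
Here $c_0=\Delta^{q-1}$, where $\Delta=\xi_1^{q^2+1}-\xi_2^{q+1}+\xi_1^q\xi_3$ is the Pfaffian of the Gram matrix of $v,Fv,F^2v,F^3v$. Since $\Delta\in(\xi_1^q,\xi_2^q)S^G$, we obtain
\begin{equation}\label{CK}
\xi_3^q=\xi_1^qb_1+\xi_2^qb_2
\end{equation}
with homogeneous invariants $b_1\equiv-c_2$ and $b_2\equiv c_3$ modulo $\xi_1$.

The elements $\xi_1,\xi_2,b_1,b_2$ form a system of parameters. Indeed, at a common zero $v$ we have $\xi_3=c_2=c_3=0$. So $v,\dots,F^3v$ span a totally isotropic subspace, of dimension at most two. Then $c_0=c_1=0$ as well, whence $v=0$. In particular $\xi_1$ and $\xi_2$ are coprime.

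The Frobenius endomorphism of $S$ is faithfully flat, so \eqref{CK} implies $\xi_3=\xi_1\gamma_1+\xi_2\gamma_2$ with homogeneous $\gamma_i\in S$. By coprimality there are unique $\theta_g\in S_d$ with
$$g(\gamma_1)=\gamma_1+\xi_2\theta_g,\qquad g(\gamma_2)=\gamma_2-\xi_1\theta_g .$$
They form a cocycle, so $g(t):=t+\theta_g$ defines an action on $S[t]$. The elements $\Gamma_1:=\gamma_1-\xi_2t$ and $\Gamma_2:=\gamma_2+\xi_1t$ are invariant, and $\xi_3=\xi_1\Gamma_1+\xi_2\Gamma_2$. Comparing the $q$-th power of this equation with \eqref{CK}, we find an invariant $T\in t^q+S$ with
$$b_1=\Gamma_1^q+\xi_2^qT,\qquad b_2=\Gamma_2^q-\xi_1^qT .$$
Consequently $\xi_1,\xi_2,\Gamma_1,\Gamma_2,T$ form a system of parameters of $S[t]$. The rank of $S[t]$ over the polynomial ring that they generate is
$$(q+1)(q^2+1)(q^3-q)(q^3-q^2)\,qd/d=q^4(q^2-1)(q^4-1)=|G| .$$
That ring is normal and has the same quotient field as $S[t]^G$, so the two are equal.
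\end{proof}

\section{Linear parts of non-linear actions}

From now on $k$ is algebraically closed, and $G$ acts faithfully on a polynomial ring $A$ with $A^G$ regular. The action need not respect degrees, but degrees still force linear behaviour.

\begin{lemma}\label{degree}
Let $f\in A$ be prime and let $M_f$ be the $k$-span of the orbit $Gf$. Then $(s-1)M_f\subseteq kf$ for all $s\in I(f)$.
\end{lemma}
\begin{proof}
The assertion is unchanged if $(f,s)$ is replaced by $(g(f),gsg^{-1})$. So we may assume that $f$ has maximal degree in its orbit. The elements of $(s-1)M_f$ are then multiples of $f$ of degree at most $\deg f$.
\end{proof}

\begin{prp}\label{linpart}
Let $N\unlhd G$ be quasi-simple. There is a prime $f$ such that $I(f)$ does not centralize $N$. For any such $f$, let $M:=M_f$ and let $R$ be the normal closure of $I(f)$. Then $N\le R$, and $M^R$ is the unique maximal $kG$-submodule of $M$. The group $R$ acts on $M/M^R$ as an irreducible group generated by reflections, and $N$ acts non-trivially.
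\end{prp}
\begin{proof}
By Lemma \ref{inertia}(3) the perfect group $N$ lies in the group generated by all $I(f)$, so $f$ exists. By the three subgroups lemma, a subgroup $X$ with $[X,N]\le Z(N)$ centralizes $N$. Hence $N=[R,N]\le R$. If $N$ fixed $f$, it would normalize the solvable group $I(f)$, giving $[I(f),N]\le I(f)\cap N\le Z(N)$. So $N$ acts non-trivially on $M$.

A proper submodule of $M$ contains no element of $Gf$, so it is fixed by $R$, by Lemma \ref{degree}. Thus $\bar M:=M/M^R$ is simple. As $N$ is perfect, it acts non-trivially on $\bar M$, so $\bar M^N=0$. By Clifford's theorem $\bar M$ is a direct sum of simple $R$-modules. An element $s\in I(f)$ which does not centralize $N$ acts non-trivially on every summand, since $[s,N]=N$ does. But $s-1$ has rank one, so there is only one summand.
\end{proof}

We use the following known results. Parts (1) and (2) are contained in the classification of irreducible reflection groups \cite{ZS1,ZS2,Wa}, see also \cite{KM}. For (3) see \cite{JP}.

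\begin{thm}\label{class}
Let $p$ be odd, let $q$ denote a power of $p$, and let $X\le\GL(V)$ be finite and irreducible.
\begin{enumerate}
\item If $X\ne1$ is generated by transvections, it is conjugate to $\SL_n(q)$, $\Sp_n(q)$ or $\SU_n(q)$ on the natural module, or to $\SL_2(5)<\SL_2(9)$.
\item If $X$ is generated by reflections and has a composition factor ${\rm P}\Omega_n^\epsilon(q)$ with $n\ge8$, then up to conjugacy $\Omega^\epsilon_n(q)\le X\le{\rm O}_n^\epsilon(q)$ on the natural module.
\item The natural modules of $\Sp_n(q)$, of $\SU_n(q)$ for $n\ge6$ and of $\Omega_n^\epsilon(q)$ for $n\ge8$, and their duals, have vanishing $H^1$.
\end{enumerate}
\end{thm}

For the rest of the paper $p$ is odd, $G$ is $\Sp_4(q)$ or one of the groups in Theorem \ref{B}(2), and $N:=[G,G]$.

\begin{prp}\label{point}
The prime $f$ in Proposition \ref{linpart} can be chosen so that:
\begin{enumerate}
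\item $N$ acts faithfully on $V:=M^*$, as the classical group on its natural module;
\item $M$ is contained in an $R$-stable maximal ideal $\m$ and embeds in $\m/\m^2$.
\end{enumerate}
\end{prp}
\begin{proof}
Take any admissible $f$. By Theorem \ref{class}(1),(2) the image of $N$ on $\bar M$ is the classical group of the same type, so $N$ acts faithfully. By (3), $M=M^N\oplus[M,N]$. The $G$-submodule $[M,N]$ is not contained in $M^R$, so it equals $M$. This proves (1).

There is a $2$-subgroup $D\le N$ with $V^D=0$. In the symplectic case take $\langle-1\rangle$, and in the unitary case the diagonal sign matrices of determinant one. In the orthogonal case choose an orthogonal basis in which every vector has the same norm as another one, and take the group generated by products of two reflections in basis vectors of equal norm.

By \cite[Theorem 1.2]{Se2}, $D$ stabilizes a maximal ideal $\m$. Evaluation at $\m$ is an element of $V^D$, so $M\subseteq\m$ and hence $R\le I(\m)$. By Lemma \ref{inertia}(4) the image of $N$ on $\m/\m^2$ is a non-trivial perfect group. By Lemma \ref{inertia}(2) there are a prime $f'\in\m$ and an element $s\in I(f')$ which does not commute with $N$ on $\m/\m^2$. Since $(s-1)A\subseteq f'A$, we have $f'\notin\m^2$. Replace $f$ by $f'$. The new $M$ is a simple non-trivial $N$-module by (1), so it lies in $\m$ and embeds in $\m/\m^2$.
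\end{proof}

\begin{cor}\label{five}
If $G=\Sp_4(q)$, then $A$ has at least five variables and the action is not linear.
\end{cor}
\begin{proof}
The ring $k[V]^G$ is not polynomial \cite{KM}. If $\dim A\le4$, Proposition \ref{point} identifies the completions of $k[V]$ and $A_\m$ equivariantly, a contradiction. If the action is linear, then $G$ contains a transvection, whose normal closure is $G$. So there is just one non-trivial composition factor. It is a natural module by Theorem \ref{class}(1), and the central involution splits it off from a trivial complement. This is again a contradiction.
\end{proof}

\section{Classical groups of large rank}

Keep the notation of Proposition \ref{point}. A subspace $M_0\le M$ generates a prime ideal of $A_\m$. Let $\p$ be the corresponding prime of $A$, and put $B:=A_\p$ and $I:=I(\p)$. A basis of $M_0$ is a regular system of parameters of $B$. So the completion $\hat B$ is a power series ring in this basis over a field $\kappa\supseteq k$.

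The group $I$ fixes the zero set of $M_0$ in $V$ pointwise. It acts faithfully on $V$ by Lemma \ref{inertia}(4), because the kernel of $G$ on $V$ embeds in the $2$-group $G/N$. If $\ell\in M_0$ is a prime of $A$ and $s\in I(\ell)$, then
\begin{equation}\label{der}
B\to B/\ell B,\qquad b\mapsto (s(b)-b)/\ell
\end{equation}
is a derivation which vanishes on $B^I$. We shall use these derivations to turn the regularity of $B^I$ into polynomial identities that have no solution.

\begin{prp}\label{spsu}
The group $G$ is not $\Sp_n(q)$ or $\SU_n(q)$ with $n\ge6$.
\end{prp}
\begin{proof}
Suppose that it is. The group $I(f)$ contains a transvection. Choose coordinates $x_0,x_1,x_2,y_0,y_1,y_2,z_1,\dots,z_{n-6}$ on $V$ in which this transvection is $y_0\mapsto y_0+x_0$ and $G$ fixes a polynomial
$$\xi+\xi'(z),\qquad \xi:=\sum_{i=0}^2(x_iy_i^q-x_i^qy_i).$$
Up to a scalar this polynomial is $\langle v,Fv\rangle$ in the symplectic case and the skew-hermitian form in the unitary case. For $0\ne v\in\F_q^3$ let $\ell_v:=v\cdot x$, and let $\tau_v$ be the transvection $y_i\mapsto y_i+v_i\ell_v$. Conjugation by $\SL_3(q)\le G$ shows that $\ell_v$ is prime and $\tau_v\in I(\ell_v)$.

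\emph{Step 1: a Koszul relation.} Take $M_0:=\langle x_0,x_1,x_2\rangle$. An isometry which fixes $\{x=0\}$ pointwise fixes the forms $x_i$ and $z_j$. So $x_i,\xi\in B^I$, and by faithful flatness $\xi=\sum x_ir_i$ with $r_i\in B^I$. As $x_0,x_1,x_2$ is a regular sequence, there is an alternating matrix $(t_{ij})$ over $B$ with
\begin{equation}\label{kos}
x_i^{q-1}y_i-y_i^q+r_i=\sum_jx_jt_{ij}.
\end{equation}

\emph{Step 2: differentiation.} Let $\delta_v$ be the derivation \eqref{der} for $(\tau_v,\ell_v)$. For independent $v,v'$ apply the relation $\tau_{v+v'}\tau_{v-v'}=\tau_v^2\tau_{v'}^2$ in $B/(\ell_v,\ell_{v'})^2$ and compare the coefficients of $\ell_v$ and $\ell_{v'}$. This gives
$$\delta_{v+v'}\equiv\delta_v+\delta_{v'}\pmod{(\ell_v,\ell_{v'})}.$$
The derivations $\delta'_v:=-\sum_{\mu\in\F_q^*}\mu^{-1}\delta_{\mu v}$ satisfy the same congruence. They also satisfy $\delta'_{\mu v}=\mu\delta'_v$ and $\delta_v'(y_i)=v_i$.

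Let $e_{ij}(v)$ be the component of degree $q-2$ of $\delta'_v(t_{ij})\in\kappa[[x]]/(\ell_v)$. These forms are alternating in $i,j$ and have two properties, the first by \eqref{kos}:
\begin{itemize}
\item[(a)] $\sum_jx_je_{ij}(v)=x_i^{q-1}v_i$ in $\kappa[x]/(\ell_v)$;
\item[(b)] for $0\ne c\in\F_q^3$ the value $e_{ij}(v)(c)$ is $\F_q$-linear in $v\in c^\perp$.
\end{itemize}

\emph{Step 3: such forms do not exist.} The group $\F_q^*$ acts on the affine space of solutions of (a) and (b) by
$$e_{ij}(v)(x)\mapsto\lambda^{-n_{ij}}\,e_{ij}(\lambda v_0,v_1,v_2)(\lambda^{-1}x_0,x_1,x_2),$$
where $n_{ij}=1$ if $0\in\{i,j\}$ and $n_{ij}=0$ otherwise. By averaging we may assume that our solution is fixed. Then $e_{12}(0,b)$ does not involve $x_0$, since its degree is less than $q-1$.

For $a\in\F_q^2$ put $u:=a_1x_1+a_2x_2$. Eliminating $x_0=-u$, regard
$$g(a):=e_{12}(1,a),\qquad h_i(a):=e_{0i}(1,a)\quad(i=1,2)$$
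as forms of degree $q-2$ in $x_1,x_2$. Invariance gives $g(\lambda a)=\lambda g(a)$. Let $b,c\in\F_q^2$ be non-zero with $b\cdot c=0$. By (b) at the point $(-a\cdot c,c)$,
$$g(a+b)(c)=g(a)(c)+e_{12}(0,b)(c).$$
The last term is linear in $b$ and independent of $a$. Together with homogeneity this shows that $a\mapsto g(a)(c)$ is linear for every $c$. Forms of degree $q-2$ are determined by their values on $\F_q^2$, so $g$ is linear in $a$.

Now (a) reads
$$uh_1+x_2g=a_1x_1^{q-1},\qquad uh_2-x_1g=a_2x_2^{q-1},\qquad x_1h_1+x_2h_2=u^{q-1}.$$
By the first two equations $uh_i$ is linear in $a$, so
$$(x_1+\lambda x_2)\,h_i(1,\lambda)=x_1h_i(1,0)+\lambda x_2h_i(0,1).$$
Thus $h_i(1,0)-h_i(0,1)$ is divisible by the $q-1$ forms $x_1+\lambda x_2$ with $\lambda\ne0$, and must vanish. The third equation then gives $x_1^{q-1}=x_2^{q-1}$, which is absurd.
\end{proof}

For orthogonal groups the role of Step 3 is played by the next lemma.

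\begin{lemma}\label{affine}
Let $e$ be a map from $\F_q^3$ to the forms of degree $q-2$ in $\kappa[x_1,x_2,x_3]$, with $e(\lambda a)=\lambda e(a)$ for $\lambda\in\F_q^*$. Suppose that for all $a$ and all $b\ne0$ the class of $e(a+\lambda b)$ modulo $b\cdot x$ is an affine function of $\lambda\in\F_q$. Then $e$ is $\F_q$-linear.
\end{lemma}
\begin{proof}
Fix $0\ne c\in\F_q^3$. On each plane $a\cdot c={\rm const}$, the function $a\mapsto e(a)(c)$ is affine along all lines, hence affine, as $q>2$. By homogeneity
$$e(a)(c)=(a\cdot c)^{q-1}L(a)+L'(a)$$
with linear forms $L=\sum L_ia_i$ and $L'$ depending on $c$. Put $m_{ij}:=c_iL_j-c_jL_i$.

Write $e$ as a polynomial of degree less than $q$ in each $a_i$. For $1\le j\le q-1$ let $P_j(x)$ be the coefficient of $a_1^{q-j}a_2^j$. Since $\binom{q-1}{j}=(-1)^j$ in $\F_p$,
$$P_j(c)=(-1)^{j-1}c_1^{q-1-j}c_2^{j-1}m_{12}.$$
So the form $x_2P_j+x_1P_{j+1}$ of degree $q-1$ vanishes on $\F_q^3$ and is zero. It follows that $P_j=(-1)^{j-1}\gamma_3x_1^{q-1-j}x_2^{j-1}$ for a constant $\gamma_3$. Hence $m_{12}=\gamma_3$ whenever $(c_1,c_2)\ne0$. In the same way $m_{23}$ and $m_{31}$ give constants $\gamma_1$ and $\gamma_2$.

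The identity $c_1m_{23}+c_2m_{31}+c_3m_{12}=0$ shows that $\sum c_i\gamma_i=0$ on $(\F_q^*)^3$, so all $\gamma_i$ vanish. Thus for every $c$ the form $L$ is a multiple of $a\cdot c$, and $e(a)(c)=L(a)+L'(a)$ is linear in $a$. Hence $e$ is linear.
\end{proof}

\begin{prp}\label{orth}
The group $G$ does not lie between $\Omega_n^\epsilon(q)$ and ${\rm O}_n^\epsilon(q)$ with $n\ge8$.
\end{prp}
\begin{proof}
Suppose that it does. The group $I(f)$ contains an element acting on $V$ as an orthogonal reflection, whose fixed hyperplane has Witt index at least three. After scaling the quadratic form, we may choose $\F_q$-rational coordinates $w,x_1,x_2,x_3,y_1,y_2,y_3,z_1,\dots,z_{n-7}$ such that $f\in kw$ and $N$ fixes
$$\xi_0=w^2+2\sum x_iy_i+\xi_0'(z),\qquad \xi_1=w^{q+1}+\sum(x_i^qy_i+x_iy_i^q)+\xi_1'(z).$$
For $a\in\F_q^3$ put $\ell_a:=w+a\cdot x$. As $N$ is transitive on vectors of norm one, $\ell_a$ is prime and $I(\ell_a)$ contains an element $s_a$ acting by
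$$w\mapsto w-2\ell_a,\qquad y_i\mapsto y_i-2a_i\ell_a .$$

Take $M_0:=\langle w,x_1,x_2,x_3\rangle$. The polynomials $\xi_0$ and $\xi_1$ come from $N$-invariant pairings of $V$ with itself and with its Frobenius twist, which are unique up to scalars. So $I$ multiplies them by scalars. These scalars are $1$, since $I$ fixes a rational anisotropic vector in the $z$-space. Being a group of isometries which fix $\{w=x=0\}$ pointwise, $I$ also fixes the $x_i$ and $z_j$. In the module of differentials $E:=\Omega_{B/B^I}$ we therefore have
$$w\,dw+\sum x_i\,dy_i=0,\qquad w^q\,dw+\sum x_i^q\,dy_i=0,$$
and hence $\sum x_i(w^{q-1}-x_i^{q-1})\,dy_i=0$.

Since $B^I$ is regular, $E$ is the cokernel of an injective map between free $B$-modules of equal rank. So $E$ is Cohen--Macaulay of dimension three. Its support is a union of hyperplanes belonging to reflections in $I$. These are orthogonal reflections, so their equations involve $w$. Thus $x_1,x_2,x_3$ is a system of parameters for $E$, hence a regular sequence, and
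\begin{equation}\label{kos2}
(w^{q-1}-x_1^{q-1})\,dy_1=x_2\omega_2+x_3\omega_3\qquad\text{with }\omega_j\in E.
\end{equation}

Let $\delta_a:E\to B/\ell_aB$ be induced by the derivation \eqref{der} for $(s_a,\ell_a)$. For $b\ne0$ and $\lambda\in\F_q$ the products $s_{a+\lambda b}s_a$ commute with each other, so
$$s_{a+b}\,s_a\,s_{a+\lambda b}=s_{a+\lambda b}\,s_a\,s_{a+b}.$$
Apply this in $B/\mathfrak q^2$, where $\mathfrak q=(\ell_a,b\cdot x)$, using $s_{a'}(\ell_{a''})=\ell_{a''}-2\ell_{a'}$. The coefficients of $b\cdot x$ on the two sides are
$$\delta_{a+b}-2\delta_a+(\lambda+2)\delta_{a+\lambda b}\quad\text{and}\quad\lambda\delta_{a+\lambda b}-2\lambda\delta_a+(1+2\lambda)\delta_{a+b}.$$
Hence $\delta_{a+\lambda b}\equiv\delta_a+\lambda(\delta_{a+b}-\delta_a)$ modulo $\mathfrak q$.

Identify $\hat B/(\ell_a)$ with $\kappa[[x_1,x_2,x_3]]$, and let $e_j(a)$ be the component of degree $q-2$ of $-\frac12\delta_a(\omega_j)$. The maps $e_j$ satisfy the affineness condition of Lemma \ref{affine}, and \eqref{kos2} gives
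$$a_1\big((a\cdot x)^{q-1}-x_1^{q-1}\big)=x_2e_2(a)+x_3e_3(a).$$
Both properties survive if $e_j(a)$ is replaced by $-\sum_{\lambda\in\F_q^*}\lambda^{-1}e_j(\lambda a)$. Lemma \ref{affine} then shows that the left side is linear in $a$. But it vanishes at $(1,0,0)$ and $(0,1,0)$, and not at $(1,1,0)$.
\end{proof}

\end{document}
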